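\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\esc}{\mathcal{E}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Almost sure absence of Fermi acceleration]{Almost sure absence of Fermi acceleration in anti-integrable limits of the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maps $(x,y)\mapsto(x+y^\gamma,\,y+2A\cos(x+y^\gamma))$ approximate a ball bouncing on an oscillating plate in a weak potential. We prove Dolgopyat's conjecture that their escaping orbits form a null set for every $\gamma>1$; this was known for $\gamma>2$. The result extends to every convex superlinear twist and to very general forcing. We also bound the measure of the orbits which climb to a given height, and find its exact asymptotics when $\gamma>3$.
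\end{abstract}

\maketitle

\section{Introduction and results}

A particle which keeps colliding with a periodically moving wall is said to undergo \emph{Fermi acceleration} if its energy tends to infinity. This paper is about the measure of the set of such motions for a class of area-preserving twist maps of the half cylinder. The invariant area is infinite, so Poincar\'e's theorem does not apply, and the problem amounts to deciding whether the map is conservative.

At a given height our maps resemble the standard map, with a coupling constant which tends to infinity with the height. Strong expansion therefore coexists with elliptic islands, and statistical properties are hard to control over long times. We will show that conservativity only requires control of a bounded number of iterates.

Let $\T=\R/2\pi\Z$, let $f:\T\to\R$ be bounded, and put $B=\sup|f|$. Given a function $Y$ and a constant $L>B$, we consider a map $F$ of $\T\times\R_+$ such that
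\begin{equation}\label{e_map}
F(x,y)=\big(x+Y(y),\ y+f(x+Y(y))\big)\qquad\text{for }y>L.
\end{equation}
On $\{y\le L\}$ the map may be continued in any measurable way for which preimages of null sets are null, for instance as an area-preserving map. We write $z_k=(x_k,y_k)=F^k(z_0)$ and call
\[
\esc=\{z_0:\ y_n\to\infty\text{ as }n\to\infty\}
\]
the \emph{escaping set}. The basic example is the family
\begin{equation}\label{e_model}
Y(y)=y^\gamma,\qquad f(x)=2A\cos x,\qquad A>0.
\end{equation}
It is the static wall approximation for a ball which bounces on a sinusoidally moving plate in a power potential of exponent $2/(\gamma+1)$, with $x$ the phase of an impact and $y$ the outgoing velocity (see \cite{DS09}). The following facts are known about \eqref{e_model}; we give them in the setting of \cite{DS13}.

\begin{thm}[Pustylnikov \cite{Pu}]\label{t_pust}
For $\gamma=1$ there is an open set of amplitudes $A$ for which $\esc$ has non-empty interior.
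\end{thm}

\begin{thm}[Dolgopyat \cite{Do}]\label{t_dolg}
There are no escaping orbits when $0<\gamma<1$. When $\gamma>5$, one has $\Leb(\esc)=0$.
\end{thm}

\begin{thm}[De Simoi \cite{DS09,DS13}]\label{t_ds}
When $\gamma>1$, the set $\esc$ has full Hausdorff dimension. When $\gamma>2$, one has $\Leb(\esc)=0$.
\end{thm}

To our knowledge, $\gamma>2$ is the best range obtained so far in the following conjecture, which we again formulate as in \cite{DS13}.

\begin{conj}[Dolgopyat \cite{Do}]\label{conj}
For the family \eqref{e_model}, $\Leb(\esc)=0$ for every $\gamma>1$.
\end{conj}

We prove the conjecture in a more general form.

\begin{mthm}
Assume that
\begin{itemize}
\item[(H1)] $Y$ is convex on $(L,\infty)$ and $Y(y)/y\to\infty$ as $y\to\infty$;
\item[(H2)] $f$ is a bounded Borel function of zero average which has a finite, non-zero derivative at almost every point.
\end{itemize}
Then $\Leb(\esc)=0$. In particular, for the family \eqref{e_model} the escaping set is null for every $\gamma>1$ and every $A>0$.
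\end{mthm}

By Theorems~\ref{t_pust} and~\ref{t_dolg}, it follows that $\gamma=1$ is the only positive exponent for which \eqref{e_model} can accelerate a set of positive measure. Hypothesis (H2) holds for every non-zero analytic $f$ of zero average, and it allows degenerate critical points and jumps. Hypothesis (H1) allows twists as weak as $y\log\log y$. Superlinearity cannot be dropped, by Theorem~\ref{t_pust}, and neither can convexity, by Remark~\ref{r_example}.

If $F$ is an area-preserving bijection, the Main Theorem implies that it is conservative. Indeed, the images of a wandering set are disjoint. Hence almost every point of such a set visits each bounded strip finitely often, and so belongs to $\esc$.

Our second result is quantitative. For $L+B+1\le a<b$, a \emph{crossing} of $[a,b]$ is an orbit segment $z_0,\dots,z_\tau$ such that
\[
a-B<y_0\le a,\qquad a<y_k<b\ \text{ for }0<k<\tau,\qquad y_\tau\ge b .
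\]
Let $X(a,b)$ be the set of initial points of crossings. We call $\Phi(a,b)=\Leb X(a,b)$ the \emph{flux} across $[a,b]$.

\begin{thm}\label{t_rate}
Let $Y(y)=y^\gamma$ with $\gamma>1$, and let $f\in C^2(\T)$ have zero average and only non-degenerate critical points. Put $\kappa=\min\{1,(\gamma-1)/2\}$. There are constants $y_*$ and $C$ such that the following holds for $a\ge y_*$.
\begin{itemize}
\item[(a)] $\Phi(a,b)\le Cb^{-\kappa}$ for all $b\ge2a$.
\item[(b)] As $n\to\infty$, the set $\{a-B<y_0\le a<\min(y_1,\dots,y_n)\}$ has measure $O(n^{-\kappa/(1+\kappa)})$.
\item[(c)] If $\gamma>3$, then
\[
(b-a)\,\Phi(a,b)\to\frac12\int_\T f^2\,dx\qquad\text{as }\min\{a,b-a\}\to\infty .
\]
\end{itemize}
\end{thm}

For \eqref{e_model} the limit in (c) is $2\pi A^2$. Item (c) shows that (a) is sharp for $\gamma>3$; we do not claim that it is sharp for smaller $\gamma$. Like those of \cite{DS13}, our results concern the map \eqref{e_map}. They do not cover the exact collision map of the bouncing ball, whose invariant density grows with the velocity.

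The closest antecedent of our argument is a lemma of De Simoi and Dolgopyat \cite[Lemma~6.1]{DD}. It rules out a positive measure of escaping orbits for measure-preserving maps which converge at infinity to a zero-drift $\Z$-extension of an ergodic map. The principle that recurrence of a model at infinity can be transferred through finitely many iterates comes from there. Our maps have no limit at infinity, so that lemma does not apply, but we show that convergence \emph{in law} to a random walk is enough. The comparison with a random walk and the critical sets used for Theorem~\ref{t_rate} go back to \cite{Do,DS13}. Finite-time decorrelation estimates for the standard map with large coupling are proved in \cite{Bl,BDZ}, and flux is a classical tool of transport theory \cite{Me}. The recent preprints \cite{OA,Sl} on positive metric entropy of the standard map concern a fixed map of the torus and are not used here.

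\section{Proof of the Main Theorem}\label{s_main}

The proofs in \cite{Do,DS13} show that almost every orbit reaches a critical set, where hyperbolicity fails, and then apply Poincar\'e's theorem to that set. This requires the critical set to have finite measure. The one constructed in \cite{DS13} has infinite measure for $\gamma\le2$, and it is explained in \cite[Section~2]{DS13} that elliptic islands obstruct this strategy altogether for $\gamma\le4/3$.

We argue differently. An escaping orbit must cross every sufficiently high strip, and by preservation of area the flux to infinity is at most the flux across \emph{any single} strip. We choose a strip of fixed width and let its height tend to infinity. Over any fixed number of steps, the motion in it approaches an unbiased random walk, which rarely crosses a wide strip. No error term is ever summed over heights.

We begin with a reduction. Extend $Y$ from $[L+1,\infty)$ to a continuous function on $\R$, smooth if $Y$ is a power. Formula \eqref{e_map} then defines a map $\hat F$ of $\T\times\R$. It is a composition of two shears, hence a measure-preserving bijection. The maps $F$ and $\hat F$ have the same crossings. If $\hat\esc$ is the escaping set of $\hat F$, then $\esc\subset\bigcup_{k\ge0}F^{-k}\hat\esc$. It therefore suffices to study $\hat F$, which from now on we denote by $F$. Note that $|y_{k+1}-y_k|\le B$ along every orbit. Unless otherwise indicated, integrals are taken over $\T\times\R$ with respect to Lebesgue measure.

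\subsection{Crossings}
For $k\ge0$ let
\[
U_k(a)=\{z_0:\ y_0\le a\text{ and }y_j>a\text{ for }1\le j\le k\}.
\]
For a point of $F^kU_k(a)$, the number $k$ is the time elapsed since its last visit to $\{y\le a\}$. Hence
\begin{equation}\label{e_disjoint}
\text{the sets }F^kU_k(a),\ k\ge0,\text{ are pairwise disjoint.}
\end{equation}

\begin{lemma}\label{l_flux}
\textup{(a)} Let $\psi\ge0$ be measurable and satisfy $\sum_{k=0}^\tau\psi(z_k)\ge1$ for every crossing of $[a,b]$. Then $\Phi(a,b)\le\int\psi$.

\textup{(b)} If $a\le a'<b'\le b$, then $\Phi(a,b)\le\Phi(a',b')$.
\end{lemma}

\begin{proof}
The initial point of a crossing belongs to $U_k(a)$ for all $0\le k\le\tau$. By invariance of the measure and \eqref{e_disjoint},
\[
\Phi(a,b)\le\sum_{k\ge0}\int_{U_k(a)}\psi\circ F^k=\sum_{k\ge0}\int_{F^kU_k(a)}\psi\le\int\psi .
\]
For (b), take a crossing of $[a,b]$ and let $k<\tau$ be the last index with $y_k\le a'$. Then $z_k\in X(a',b')$, so (a) applies to the indicator function of $X(a',b')$.
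\end{proof}

The only other ingredient is the following proposition, proved in Section~\ref{s_walk}.

\begin{prp}\label{p_narrow}
Under \textup{(H1)} and \textup{(H2)},
\[
\lim_{N\to\infty}\ \limsup_{R\to\infty}\ \Phi(R,R+NB)=0 .
\]
\end{prp}

\begin{proof}[Proof of the Main Theorem]
Fix $a\ge L+B+1$ and let $X_a=\bigcap_{b>a}X(a,b)$; the sets $X(a,b)$ decrease with $b$. By Lemma~\ref{l_flux}(b), for all $R\ge a$ and $N\ge1$,
\[
\Leb(X_a)\le\Phi(a,R+NB)\le\Phi(R,R+NB).
\]
So $X_a$ is null by Proposition~\ref{p_narrow}. Now let $z_0\in\esc$ and pick an integer $a\ge\max\{y_0,L+B+1\}$. There is a last $k\ge0$ with $y_k\le a$, and then $z_k\in X_a$. Thus $\esc$ is covered by countably many null sets $F^{-k}X_a$.
\end{proof}

\subsection{Critical sets and rates}\label{ss_rates}
In this subsection, in Subsection~\ref{ss_ruin} and in the appendix, we assume the hypotheses of Theorem~\ref{t_rate}. The letter $C$ denotes constants which depend only on $\gamma$ and $f$. Choose $y_*\ge L+B+1$ so large that $y_*^\kappa\ge6$ and
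\begin{equation}\label{e_Y}
Y'(y)\ge1,\qquad|Y''(y)|\le Y'(y),\qquad Y'(y)\le2Y'(\tilde y)
\end{equation}
whenever $y,\tilde y\ge y_*-B$ and $|y-\tilde y|\le B+1$.

For $a\ge y_*$ and $b\ge a+3$ put $S=\T\times[a,b]$ and
\[
D=\frac12\int_\T f^2\,dx,\qquad E=E(a,b)=\int_a^bY'(y)^{-1/2}\,dy .
\]
We use two critical sets, which play the roles of the critical set of order 1 and of the core in \cite{DS13}:
\[
\crit_1=\{z\in S:\ Y'(y)f'(x)^2\le2\},\qquad
\crit_*=\{z\in S:\ Y'(y)|f'(x)|\le11\}.
\]
Since $|f'|$ is comparable to the distance from the finite set of critical points, for every $s>0$ we have
\begin{equation}\label{e_morse}
\big|\{x:|f'(x)|\le s\}\big|\le Cs,\qquad\int_{\{|f'|\ge s\}}\frac{dx}{f'(x)^2}\le\frac Cs .
\end{equation}
In particular
\begin{equation}\label{e_crit}
\Leb(\crit_1)\le CE,\qquad\Leb(\crit_*)\le C\int_a^b\frac{dy}{Y'}\le CE .
\end{equation}
The next proposition, also proved in Section~\ref{s_walk}, is a deterministic version of the gambler's ruin estimate.

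\begin{prp}\label{p_ruin}
For $a\ge y_*$ and $b\ge a+3$,
\begin{align}
\Phi(a,b)&\le\frac{D+CE}{b-a-2}+C\int_a^b\frac{dy}{Y'},\label{e_upper}\\
(b-a+2B)\,\Phi(a+1,b-1)&\ge D-CE-C\int_a^b\frac{y\,dy}{Y'}.\label{e_lower}
\end{align}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{t_rate}]
(a) Let $a'=b-b^\kappa/2$, so that $a'\ge b/2\ge a$. On $[a',b]$ we have $1/Y'\le Cb^{-2\kappa}$. Hence $E(a',b)\le C$ and $\int_{a'}^bdy/Y'\le Cb^{-\kappa}$. Lemma~\ref{l_flux}(b) and \eqref{e_upper} give $\Phi(a,b)\le\Phi(a',b)\le Cb^{-\kappa}$.

(b) The set in question is $U_n(a)$. The first $n$ images of $U_n(a)\setminus X(a,b)$ lie in $\T\times(a,b)$, and they are disjoint by \eqref{e_disjoint}. Therefore $\Leb U_n(a)\le\Phi(a,b)+2\pi b/n$. Take $b=n^{1/(1+\kappa)}$ and use (a).

(c) For $\gamma>3$ both $(Y')^{-1/2}$ and $y/Y'$ are integrable at infinity. So \eqref{e_lower}, applied to $[a-1,b+1]$, gives $\liminf(b-a)\Phi(a,b)\ge D$. For the opposite bound fix $\eps\in(0,1)$ and let $a'=\max\{a,\eps b\}$. Then $b-a'\ge(1-\eps)(b-a)$, $E(a',b)\to0$, and
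\[
(b-a)\int_{a'}^b\frac{dy}{Y'}\le Cb\,(\eps b)^{2-\gamma}\to0 .
\]
By Lemma~\ref{l_flux}(b) and \eqref{e_upper}, $\limsup(b-a)\Phi(a,b)\le D/(1-\eps)$. Let $\eps\to0$.
\end{proof}

\section{Equidistribution}\label{s_equi}

In this section we assume only (H1) and (H2). Our goal is the following statement.

\begin{lemma}[Equidistribution]\label{l_equi}
Let $z_0$ be uniformly distributed on $\Sigma_R=\T\times[R-B,R]$. For every fixed $N$, the law of $(x_1,\dots,x_N)$ converges weakly to the uniform law on $\T^N$ as $R\to\infty$.
\end{lemma}

The reason is a separation of scales. Through most points there is a short vertical segment along which $x_n$ makes one turn at almost constant speed, while $x_1,\dots,x_{n-1}$ barely move. To add up these segments we use a greedy covering, familiar from proofs of the ergodic theorem such as \cite{KW}.

\begin{lemma}\label{l_cover}
Let $I$ be a bounded interval, $K\subset I$ a measurable set, $h:\R\to\mathbb C$ a measurable function with $|h|\le1$, and $0<r_0\le r_1$. Suppose that for each $t\in K$ there is $r(t)\in[r_0,r_1]$ with $|\int_t^{t+r(t)}h|\le\delta\,r(t)$. Then
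\[
\Big|\int_Ih\Big|\le\delta|I|+|I\setminus K|+r_1 .
\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $K$ is compact. Let $t_1=\min K$, and let $t_{j+1}$ be the least point of $K$ in $[t_j+r(t_j),\infty)$, as long as there is one. This produces finitely many disjoint intervals $[t_j,t_j+r(t_j))$ which cover $K$. All but the last lie in $I$ and together contribute at most $\delta|I|$. The last one contributes at most $r_1$, and the rest of $I$ is contained in $I\setminus K$.
\end{proof}

Next we show that $Y$ is almost affine at the relevant scale near most heights. Let $Y'$ be the right derivative. By (H1), for large $y$ the function $\sigma=1/Y'$ is positive and non-increasing, and it tends to $0$. For $0<\eps\le1/2$, call a large $y$ \emph{$\eps$-good} if
\[
\sigma\big(y-4\pi\sigma(y)\big)-\sigma\big(y+4\pi\sigma(y)\big)\le\eps\,\sigma(y).
\]

\begin{lemma}\label{l_good}
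If $y$ is $\eps$-good, then
\begin{equation}\label{e_linY}
|Y(y+s)-Y(y)-Y'(y)s|\le2\eps\,Y'(y)|s|\qquad\text{for }|s|\le4\pi\sigma(y).
\end{equation}
The measure of the set of $y\ge R$ which are not $\eps$-good tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $I_y=[y-4\pi\sigma(y),y+4\pi\sigma(y)]$. If $y$ is $\eps$-good, then $|\sigma-\sigma(y)|\le\eps\sigma(y)$ on $I_y$. Hence $|Y'-Y'(y)|\le2\eps Y'(y)$ there, and \eqref{e_linY} follows by integration.

If $y$ is not $\eps$-good, then $\sigma$ drops by more than $\eps|I_y|/(8\pi)$ across $I_y$. By Vitali's covering lemma, the set of such $y\ge R$ is covered by the five-fold dilates of a disjoint family of these intervals. For large $R$, the total drop of $\sigma$ across a disjoint family is at most $\sigma(R-1)$. The measure in question is thus at most $40\pi\sigma(R-1)/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_equi}]
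Fix $1\le n\le N$ and $m\in\Z^n$ with $m_n\ne0$, and put
\[
h(z_0)=\exp\big(i(m_1x_1+\dots+m_nx_n)\big).
\]
By Weyl's criterion it suffices to show that $\int_{\Sigma_R}h\to0$. Let $\eps>0$ be small. The constants implicit in $O(\eps)$ below depend only on $n$, $m$ and $B$.

\emph{Step 1: the good set.} For $\eta>0$ let $G_\eta$ be the set of points $x$ of differentiability of $f$ such that $\eta\le|f'(x)|\le1/\eta$ and
\begin{equation}\label{e_linf}
|f(x+s)-f(x)-f'(x)s|\le\eps|f'(x)s|\qquad\text{for }|s|<\eta .
\end{equation}
This set is measurable, since \eqref{e_linf} is a closed condition on the triple $(x,f(x),f'(x))$. By (H2), $G_\eta$ increases to a set of full measure as $\eta\downarrow0$. Fix $\eta<\eps$ with $|\T\setminus G_\eta|<\eps$.

Let $K$ be the set of $z_0\in\Sigma_R$ such that $x_1,\dots,x_{n-1}\in G_\eta$ and $y_0,\dots,y_{n-1}$ are $\eps$-good. For $k<n$ we have $F^k\Sigma_R\subset\T\times[R-nB,R+nB]$. Invariance of the measure and Lemma~\ref{l_good} therefore give
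\begin{equation}\label{e_K}
\Leb(\Sigma_R\setminus K)=O(\eps)
\end{equation}
for all large $R$. We also take $R$ so large that $\ell=Y'(R-nB)\ge16/\eta^2$.

\emph{Step 2: linearization.} Fix $z_0\in K$ and define
\[
\Lambda_1=Y'(y_0),\qquad\Lambda_{k+1}=Y'(y_k)f'(x_k)\Lambda_k\quad(1\le k<n),\qquad r=\frac{2\pi}{|\Lambda_n|}.
\]
Then $|\Lambda_{k+1}|\ge\eta\ell|\Lambda_k|$, and so $r\le2\pi/\ell\le\eps$. For fixed $R$, the number $r$ is also bounded away from zero on $K$.

Let $0\le s\le r$. Denote by $\delta x_k$ and $\delta y_k$ the changes in $x_k$ (lifted to $\R$) and in $y_k$ when $y_0$ is replaced by $y_0+s$. Thus $\delta x_0=0$, $\delta y_0=s$, and
\begin{align*}
\delta x_k&=\delta x_{k-1}+Y(y_{k-1}+\delta y_{k-1})-Y(y_{k-1}),\\
\delta y_k&=\delta y_{k-1}+f(x_k+\delta x_k)-f(x_k).
\end{align*}
We claim that, for $1\le k\le n$,
\begin{equation}\label{e_lin}
\delta y_{k-1}=(1+O(\eps))\,\sigma(y_{k-1})\Lambda_ks,\qquad\delta x_k=(1+O(\eps))\,\Lambda_ks .
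\end{equation}
We take $\eps$ so small that the finitely many factors $1+O(\eps)$ which occur have modulus at most $2$.

The first formula is exact for $k=1$. Suppose that it holds for some $k$ and, if $k>1$, that the second holds for $k-1$. Since $|\Lambda_k|s\le2\pi$, we have $|\delta y_{k-1}|\le4\pi\sigma(y_{k-1})$, so \eqref{e_linY} gives
\[
\delta x_k=\delta x_{k-1}+(1+O(\eps))\Lambda_ks .
\]
Here $|\delta x_{k-1}|\le2|\Lambda_k|s/(\eta\ell)\le\eps|\Lambda_k|s$, which proves the second formula for $k$. If $k<n$, it follows that
\begin{equation}\label{e_small}
|\delta x_k|\le\frac{4\pi}{\eta\ell}<\eta<\eps .
\end{equation}
So \eqref{e_linf} gives $\delta y_k=\delta y_{k-1}+(1+O(\eps))f'(x_k)\Lambda_ks$. Here $|\delta y_{k-1}|\le2|\Lambda_k|s/\ell\le\eps|f'(x_k)\Lambda_k|s$. Since $f'(x_k)\Lambda_k=\sigma(y_k)\Lambda_{k+1}$, the first formula holds for $k+1$. This proves the claim.

\emph{Step 3: averaging.} By \eqref{e_lin} and \eqref{e_small},
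\[
h(x_0,y_0+s)=h(z_0)\,e^{im_n\Lambda_ns}+O(\eps)\qquad\text{for }0\le s\le r .
\]
The exponential has zero integral over $[0,r]$. Hence Lemma~\ref{l_cover} applies on each vertical segment of $\Sigma_R$, with $\delta=O(\eps)$ and $r_1=\eps$. Integrating over $x_0$ and using \eqref{e_K}, we get $\int_{\Sigma_R}h=O(\eps)$ for all large $R$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{rmk}\label{r_example}
The Main Theorem is false if convexity is simply omitted. For $f=2A\cos x$ and any $\gamma>1$, there is a smooth $Y$ with $Y'>0$ and $|Y(y)-y^\gamma|\le2\pi$ for which $\Leb(\esc)>0$.

To see this, let $t_j=(2\pi j)^{1/\gamma}$. Choose $Y$ smooth, with $Y'>0$ and $Y(t_j)=2\pi j$, so that $Y(y)-2\pi j\le e^{-y}$ on $[t_j,t_{j+1}]$ except on a terminal subinterval of length at most $2^{-j}$. Let $M$ be the union of the exceptional intervals, and let $Q=[-\pi/6,\pi/6]\times[R,R+A)$ with $R$ large. If $z_0\in Q$ and $y_0,\dots,y_{k-1}\notin M$, then by induction, for $i\le k$,
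\[
\operatorname{dist}(x_i,x_0)\le\sum_{j<i}e^{-R-jA}\le\frac\pi6,\qquad y_i\ge R+iA .
\]
So every orbit starting in $Q$ which avoids $\T\times M$ escapes. Let $Q_k\subset Q$ be the set of points which first hit $\T\times M$ at time $k\ge0$. These points do not return to $Q$ up to time $k$, so the sets $F^kQ_k$ are disjoint. Their total measure is at most $2\pi|M\cap[R,\infty)|$, which is less than $\Leb(Q)$ for large $R$.
\end{rmk}

\section{Comparison with an unbiased random walk}\label{s_walk}

\subsection{Strips of fixed width}
We first complete the proof of the Main Theorem.

\begin{proof}[Proof of Proposition~\ref{p_narrow}]
Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $\T$. Put $W_k=f(\xi_1)+\dots+f(\xi_k)$ and
\[
P_N=\mathbb P(W_1\ge0,\dots,W_N\ge0).
\]
The walk stopped at its first negative value is a martingale bounded below by $-B$, so it converges almost surely. By (H2), $f$ does not vanish almost everywhere, so almost surely $f(\xi_k)$ does not tend to $0$. Hence the walk is stopped almost surely, that is, $P_N\to0$.

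A crossing of $[R,R+NB]$ starts in $\Sigma_R$, lasts at least $N$ steps, and satisfies
\[
f(x_1)+\dots+f(x_k)=y_k-y_0\ge0\qquad\text{for }1\le k\le N .
\]
The function $f$ is differentiable, hence continuous, at almost every point. By Lemma~\ref{l_equi} and the continuous mapping theorem, for $z_0$ uniform on $\Sigma_R$ the vector $(y_k-y_0)_{k\le N}$ converges in law to $(W_k)_{k\le N}$. Since $[0,\infty)^N$ is closed, we obtain
\[
\limsup_{R\to\infty}\Phi(R,R+NB)\le2\pi B\,P_N .\qedhere
\]
\end{proof}

\subsection{Strips of arbitrary width}\label{ss_ruin}
We return to the setting of Subsection~\ref{ss_rates}. For an unbiased walk, the ruin probability is computed from the fact that the mean height is conserved. We imitate this computation with a stationary density $u$, which is fed at the bottom of $S$ and absorbed at the top and on $\crit_*$.

Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Define
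\begin{gather*}
p(y)=1-\zeta(y-a),\qquad g(y)=\zeta(b-y),\qquad\alpha(x,y)=\zeta\big(Y'(y)|f'(x)|-10\big),\\
\chi=(1-p)\,g\,\alpha,\qquad w_n(z_0)=p(y_0)\prod_{k=1}^n\chi(z_k),\\
u=\sum_{n\ge0}w_n\circ F^{-n},\qquad v=u\circ F^{-1}.
\end{gather*}
The function $\chi$ is $C^1$ and supported in $S$. The partial sums of the series satisfy $u_0=p$ and $u_{n+1}=p+\chi\cdot(u_n\circ F^{-1})$. Since $p+\chi\le1$, it follows that
\[
0\le u\le1,\qquad u=p+\chi v .
\]
In particular $u=1$ on $\{y\le a\}$, $u=0$ on $\{y\ge b\}$, and $0\le u-p\le1_S$. Using $(1-p)(1-g)=1-g$ we find
\begin{equation}\label{e_balance}
v-u=e_++e_*-e_-,
\end{equation}
where
\[
e_+=(1-g)v,\qquad e_*=(1-p)g(1-\alpha)v,\qquad e_-=p(1-v).
\]
These functions take values in $[0,1]$. They vanish outside $\{b-1\le y\le b+B\}$, $\crit_*$ and $\{a-B\le y\le a+1\}$, respectively. Let $T=\int e_+$ be the mass absorbed at the top.

\begin{lemma}\label{l_T}
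$\Phi(a,b)-\Leb(\crit_*)\le T\le\Phi(a+1,b-1)$.
\end{lemma}

\begin{proof}
Along any orbit, $(v-u)(z_k)=u(z_{k-1})-u(z_k)$. For a crossing of $[a,b]$, \eqref{e_balance} therefore gives
\[
1=u(z_0)-u(z_\tau)\le\sum_{k=1}^\tau(e_++e_*)(z_k).
\]
The first inequality follows from Lemma~\ref{l_flux}(a).

Let $X'=X(a+1,b-1)$ and $U_k=U_k(a+1)$. A point at which $e_+>0$ lies above height $b-1$. Since $v>0$ there, one of its backward iterates lies below height $a+1$. Considering its most recent visit to $\{y\le a+1\}$, we see that the point belongs to $F^k(X'\cap U_k)$ for some $k\ge1$. Thus
\[
T\le\int_{X'}\ \sum_{k\ge1}1_{U_k}(z_0)\,e_+(z_k).
\]
As long as $z_0\in U_k$ we have $e_-(z_k)=0$, and hence $e_+(z_k)\le u(z_{k-1})-u(z_k)$. The sets $U_k$ decrease, so the sum is at most $1$ by telescoping.
\end{proof}

The next lemma says that $u$ has almost no drift. Its proof is given in the appendix.

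\begin{lemma}\label{l_drift}
The quantity $\Delta=\int(u-p)(z_0)\,f(x_1)\,dz_0$ satisfies $|\Delta|\le CE$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p_ruin}]
We claim that, for every $c\in\R$,
\begin{equation}\label{e_moment}
\int(e_++e_*-e_-)\,(y-c)=D+\Delta .
\end{equation}
Write $u=p+\tilde u$. The function $\tilde u$ is bounded and supported in $S$, so by invariance of the measure
\[
\int(\tilde u\circ F^{-1}-\tilde u)(y-c)=\int\tilde u(z_0)\,(y_1-y_0)\,dz_0=\Delta .
\]
Next, $(p\circ F^{-1})(x,y)=p(y-f(x))$. The function
\[
H(s)=\int_\R\big(p(y-s)-p(y)\big)(y-c)\,dy
\]
satisfies $H(0)=0$ and $H'(s)=-\int_\R p'(y)(y+s-c)\,dy=s+H'(0)$. So $H(s)=s^2/2+H'(0)s$. As $f$ has zero average, $\int_\T H(f(x))\,dx=D$. Together with \eqref{e_balance}, this proves \eqref{e_moment}.

Take $c=a+1$. Then $y-c\le0$ on the support of $e_-$, so
\[
(b-a-2)\,T-\Leb(\crit_*)\le D+\Delta .
\]
Now take $c=a-B>0$. Then $y-c\ge0$ on the support of $e_-$, so by \eqref{e_morse}
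\[
D+\Delta\le(b-a+2B)\,T+\int_{\crit_*}y\le(b-a+2B)\,T+C\int_a^b\frac{y\,dy}{Y'} .
\]
These two inequalities, Lemmata~\ref{l_T} and~\ref{l_drift}, and \eqref{e_crit} yield \eqref{e_upper} and \eqref{e_lower}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l_drift}}

Let $\theta(x,y)=\zeta(Y'(y)f'(x)^2-1)$, so that $\theta=1$ on $S\setminus\crit_1$. Since $0\le u-p\le1_S$, \eqref{e_crit} and the definition of $u$ give
\begin{equation}\label{e_Delta}
|\Delta|\le CE+\sum_{n\ge1}|I_n|,\qquad I_n=\int w_n(z_0)\,\theta(z_n)\,f(x_{n+1})\,dz_0 .
\end{equation}
We estimate $I_n$ by integrating by parts in $y_0$. Write $\partial=\partial/\partial y_0$, $J_k=\partial x_k$, $Y'_k=Y'(y_k)$ and $f'_k=f'(x_k)$. The $C^1$ function $w_n\,\theta(z_n)$ vanishes outside the compact set
\[
\Omega_n=\big\{z_0:\ z_k\in S\text{ and }Y'_k|f'_k|\ge10\text{ for }1\le k\le n,\ \ Y'_n(f'_n)^2\ge1\big\}.
\]

\emph{Step 1: expansion and distortion.} We have $J_0=0$, $J_1=Y'_0$ and
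\[
J_{k+1}=J_k+Y'_k\,\partial y_k,\qquad\partial y_k=\partial y_{k-1}+f'_kJ_k .
\]
For $k\ge1$ put $\lambda_k=J_{k+1}/J_k$, $\mu_k=1/\lambda_k$ and $\rho_k=Y'_k/Y'_{k-1}$, and let $\mu_0=0$. Then
\begin{equation}\label{e_rec}
\partial y_{k-1}=\frac{(1-\mu_{k-1})J_k}{Y'_{k-1}},\qquad\lambda_k=1+Y'_kf'_k+\rho_k(1-\mu_{k-1}).
\end{equation}
Let $z_0\in\Omega_n$ and $1\le k\le n$. By \eqref{e_Y}, $1/2\le\rho_k\le2$. If $|\mu_{k-1}|\le1$, then $|\lambda_k|\ge Y'_k|f'_k|-5$. By induction, none of $J_1,\dots,J_{n+1}$ vanishes, and
\begin{equation}\label{e_exp}
|\lambda_k|\ge\tfrac12Y'_k|f'_k|\ge5,\qquad|\partial y_{k-1}|+|\partial y_k|\le C|J_k| .
\end{equation}
Differentiating the second formula in \eqref{e_rec} gives
\[
\partial\lambda_k=Y''(y_k)f'_k\,\partial y_k+Y'_kf''(x_k)J_k+(1-\mu_{k-1})\,\partial\rho_k+\rho_k\frac{\partial\lambda_{k-1}}{\lambda_{k-1}^2},
\]
where the last term is absent for $k=1$. By \eqref{e_Y} and \eqref{e_exp}, the first three terms are bounded by $CY'_k|J_k|$. So the numbers $d_k=|\partial\lambda_k|/(Y'_k|J_k|)$ satisfy $d_1\le C$ and
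\[
d_k\le C+\frac{d_{k-1}}{|\lambda_{k-1}|^3}\le C+\frac{d_{k-1}}{125}.
\]
They are therefore bounded uniformly in $k$ and $n$.

Consequently the logarithmic derivatives of $\lambda_k$, of $Y'_k|f'_k|$ and of $Y'_k(f'_k)^2$ are all bounded by $C|J_k/f'_k|$. So is $\partial y_k$, because $f'$ is bounded. Wherever the derivative of $\alpha$ is non-zero we have $Y'|f'|\le11$, and wherever the derivative of $\theta$ is non-zero we have $Y'(f')^2\le2$. We conclude that
\begin{equation}\label{e_dist}
\Big|\frac{\partial\lambda_k}{\lambda_k}\Big|+\big|\partial[\chi(z_k)]\big|+\big|\partial[\theta(z_k)]\big|\le C\,\frac{|J_k|}{|f'_k|}.
\end{equation}

\emph{Step 2: integration by parts.} Since $f$ has zero average, it has a periodic primitive $\Psi$, and $f(x_{n+1})=\partial[\Psi(x_{n+1})]/J_{n+1}$ near $\Omega_n$. The function
\[
V_n=\frac{w_n\,\theta(z_n)}{J_{n+1}}=\frac{p(y_0)}{Y'_0}\cdot\prod_{k=1}^n\frac{\chi(z_k)}{\lambda_k}\cdot\theta(z_n),
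\]
extended by zero outside $\Omega_n$, is $C^1$ and compactly supported. Hence $|I_n|\le C\int_{\Omega_n}|\partial V_n|$. We apply the Leibniz rule, grouping $\theta(z_n)$ with the factor $k=n$. In each term we keep the cut-offs which precede the differentiated factor and bound the later ones by $1$. By \eqref{e_exp} and \eqref{e_dist}, on $\Omega_n$ we have
\begin{equation}\label{e_leib}
|\partial V_n|\le\frac{C\,1_{[a-B,a+1]}(y_0)}{5^n\,Y'_0}+C\sum_{k=1}^n\frac{w_{k-1}}{|f'_k|\,|\lambda_k\cdots\lambda_n|}.
\end{equation}

\emph{Step 3: summation.} Define two functions supported in $S$:
\[
\psi_1=\frac{1_{S\cap\{Y'(f')^2\ge1\}}}{Y'\,(f')^2},\qquad
\psi_2=\frac{1_{S\cap\{Y'|f'|\ge10\}}}{(Y')^{3/2}\,(f')^2}.
\]
Applying \eqref{e_morse} at each height, with $s=(Y')^{-1/2}$ and $s=10/Y'$ respectively, we see that $\psi=\psi_1+\psi_2$ satisfies $\int\psi\le CE$.

On $\Omega_n$, \eqref{e_exp} gives $1/|f'_n\lambda_n|\le2\psi_1(z_n)$. For $k<n$ we also have
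\[
|\lambda_n|\ge\tfrac12(Y'_n)^{1/2}\ge\tfrac12\,2^{-(n-k)/2}(Y'_k)^{1/2}.
\]
Since $5/\sqrt2>3$, it follows that $|\lambda_k\cdots\lambda_n|\ge C^{-1}3^{n-k}(Y'_k)^{3/2}|f'_k|$ for $k<n$. In both cases
\[
\frac1{|f'_k|\,|\lambda_k\cdots\lambda_n|}\le C\,3^{-(n-k)}\psi(z_k).
\]
Insert this in \eqref{e_leib}, integrate, and sum first over $n\ge k$ for each fixed $k$. We obtain
\[
\sum_{n\ge1}|I_n|\le\frac C{Y'(a-B)}+C\sum_{k\ge1}\int w_{k-1}\cdot(\psi\circ F^k)=\frac C{Y'(a-B)}+C\int v\,\psi ,
\]
where we used invariance of the measure and $\sum_{k\ge1}w_{k-1}\circ F^{-k}=v$. Since $v\le1$, the last term is at most $CE$. The first term is also at most $CE$, because \eqref{e_Y} gives $1/Y'(a-B)\le2Y'(a+1)^{-1/2}\le2E$. In view of \eqref{e_Delta}, the lemma is proved.\qed

\end{document}
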